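\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Lie}{\mathcal L}
\begin{document}

\title{In higher dimensions homogeneous pure radiation is electromagnetic
unless it twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every dimension $n\ge4$, each homogeneous pure radiation spacetime with
twist-free rays and $\Lambda=0$ is shown to satisfy the Einstein-Maxwell
equations, and all of its electromagnetic sources are found. With $\Lambda>0$
no twist-free one has such a source. An explicit twisting solution shows that
the four-dimensional theorem, which needs no assumption on the twist, is false
in every dimension $n\ge6$.
\end{abstract}
\bigskip

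A spacetime $(M,g)$ of dimension $n$ will be called a homogeneous pure radiation
solution if, near each point, its Killing fields span the tangent spaces and
there is a nowhere vanishing 1-form $k$ such that
\begin{equation}\label{pr}
R_{ab}=\lambda g_{ab}+k_ak_b,\qquad g^{ab}k_ak_b=0 .
\end{equation}
The constant $\lambda$ is related to the cosmological constant by
$2\Lambda=(n-2)\lambda$. The rays are the integral curves of $k$, and they are
twist-free if $k\wedge dk=0$. An electromagnetic source for $g$ is a 2-form $F$
with
\begin{equation}\label{em}
G_{ab}+\Lambda g_{ab}=F_{ac}F_b{}^c-\tfrac14g_{ab}F_{cd}F^{cd},\qquad
dF=0,\qquad \nabla^aF_{ab}=0 .
\end{equation}
We do not require $F$ to share the symmetries of $g$. All statements are local.

Torre \cite{T1} showed that a source always exists when $n=4$ and $\Lambda=0$.
His argument rests on Theorem 12.6 of Ref.~\cite{SKMHH}, based on
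Refs.~\cite{Wils,Steele}, which lists these spacetimes: they are plane waves or
belong to one family of pp waves with exponential profile. He later gave a test
for a four-dimensional metric to have a null source \cite{T2}, and Anderson and
Torre \cite{AT} classified the four-dimensional pure radiation solutions with
$\Lambda\ne0$ whose full isometry group is simply transitive. For $n>4$ there is
work on homogeneous pp waves \cite{GL} and on null fields in Kundt spacetimes
\cite{OP,KP}, but we know of no counterpart of Theorem 12.6. The first theorem
below is proved without any list of metrics.

When the rays are twist-free we write $k=e^\phi du$. We shall see that each
hypersurface $u=const.$ then induces a Riemannian metric on its
$(n-2)$-dimensional space of rays, which we call a wave front.

\begin{theorem}\label{t1}
Let $(M,g)$ be a homogeneous pure radiation solution of dimension $n\ge4$ with
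$\Lambda\ge0$ and twist-free rays. Then $g$ has an electromagnetic source if and
only if $\Lambda=0$. In that case the wave fronts are flat and carry Cartesian
coordinates $(x,y,\dots)$ in which $\phi=\rho x+\phi_0(u)$, where $\rho\geq 0$ is
a constant. For any such coordinates and any function $f(u)$,
\begin{equation}\label{F}
F=e^{\phi}\,du\wedge\Big[\cos(\rho y+f(u))\,dx-\sin(\rho y+f(u))\,dy\Big]
\end{equation}
is a source. Conversely, on each wave front every source takes this form for
some choice of the Cartesian coordinates.
\end{theorem}

Since pp waves are twist-free, Theorem \ref{t1} contains the result of
Ref.~\cite{T1}, and (\ref{F}) extends the field found there. The hypothesis on
the twist cannot be dropped.

\begin{theorem}\label{t2}
In coordinates $(r,x,y,z,p,q)$ on ${\bf R}^6$ put
$\theta^0=e^{2r}(dz+x\,dy)$, $\theta^1=e^{-r}dp$, $\theta^2=e^{-2r}dq$, and
\begin{equation}\label{six}
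g=dr^2+e^{2r}(dx^2+dy^2)+\sum_{A,B=0}^2Q_{AB}\,\theta^A\otimes\theta^B,\qquad
Q=\begin{pmatrix}-2&2&3\\2&1&1\\3&1&1\end{pmatrix}.
\end{equation}
This metric is Lorentzian and homogeneous, $\theta^0$ is null, and
$\Ric=60\,\theta^0\otimes\theta^0$. For every $n\ge6$ its product with Euclidean
${\bf R}^{n-6}$ is a homogeneous pure radiation solution with $\Lambda=0$ which
has no electromagnetic source on any open set.
\end{theorem}

We begin the proofs with the algebraic form of a source. Vectors and 1-forms are
identified by the relevant metric, and the screen is the Euclidean space
$k^\perp/k$.

\begin{lemma}\label{alg}
Given (\ref{pr}), the first equation in (\ref{em}) holds if and only if
$F=k\wedge s$ for a unit 1-form $s$ orthogonal to $k$.
\end{lemma}

\begin{proof}
Sufficiency is immediate. Conversely, the equation gives
$F_{ac}F_b{}^c=\mu g_{ab}+k_ak_b$ for some function $\mu$. Contracting twice with
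$k$ shows that $k^aF_{ac}$ is null. It is also orthogonal to $k$, so it equals
$\epsilon k_c$, and contracting once gives $\mu=-\epsilon^2$. In an orthonormal
basis of the screen, $\mu=\sum_jF_{ij}^2$ for each $i$. Hence
$\mu=\epsilon=F_{ij}=0$, so $F=k\wedge s$ with $s\perp k$, and then $|s|=1$.
\end{proof}

Equation (\ref{pr}) fixes $k$ up to sign. Every Killing field therefore
preserves $k$, and every scalar constructed from $g$ and $k$ is constant. The
contracted Bianchi identity gives $\nabla_kk=ck$ with $c=-\dv k$, so the rays are
geodesics. Let $\Theta$, $\sigma$ and $\omega$ be the trace, the trace-free
symmetric part and the skew part of $\nabla k$ on the screen.

\begin{lemma}\label{kundt}
If $\omega=0$ or $\sigma=0$, then $\omega=\sigma=0$ and $\Theta=c=0$.
\end{lemma}

\begin{proof}
From $\dv k=\Theta+c$ we get $\Theta=-2c$. As $\Theta$ is constant and
$\Ric(k,k)=0$, the Raychaudhuri equation reads
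\begin{equation}\label{ray}
0=c\Theta-\frac{\Theta^2}{n-2}-|\sigma|^2+|\omega|^2
=-\frac{\Theta^2}{2}-\frac{\Theta^2}{n-2}-|\sigma|^2+|\omega|^2 .
\end{equation}
This settles the case $\omega=0$. Now let $\sigma=0$. The 1-form $k$ has Lie
derivative $ck$ along the rays, so $\Lie_k\omega=c\,\omega$, while the screen
metric is scaled at the rate $2\Theta/(n-2)$. Thus
$0=k(|\omega|^2)=2c\,[1+4/(n-2)]\,|\omega|^2$. If $c=0$, then (\ref{ray}) gives
$\omega=0$, so $\omega=0$ in either case.
\end{proof}

A twist-free solution is therefore a Kundt spacetime, and there are coordinates
$(u,v,x^i)$ in which
\begin{equation}\label{K}
g=2\,du\,(dv+W_i\,dx^i+H\,du)+\gamma_{ij}(u,x)\,dx^idx^j,\qquad k=e^\phi du .
\end{equation}
Here $\partial_v\phi=0$ because $c=0$. We use the standard Ricci components of
(\ref{K}) \cite{PZ}. The $vi$ component of (\ref{pr}) is $\partial_v^2W_i=0$, so
$W=vh+w$ with $h$ and $w$ independent of $v$. The $ij$ and $uv$ components are
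then the equations familiar from near-horizon geometry \cite{KL}:
\begin{align}
\Ric(\gamma)_{ij}&=\lambda\gamma_{ij}+\tfrac12h_ih_j-\nabla_{(i}h_{j)},
\label{nh}\\
\Gamma:=\partial_v^2H&=\lambda+\tfrac12|h|^2-\tfrac12\dv h .\label{Gam}
\end{align}
From here until the end of the proof of Theorem \ref{t1}, norms and covariant
derivatives refer to the wave front metric $\gamma$, and $d_N$ is the exterior
derivative at fixed $u$ and $v$. By (\ref{Gam}), $H=\frac12\Gamma v^2+bv+H_0$,
with $\Gamma$, $b$ and $H_0$ independent of $v$. We put $a=d_N\phi$. Since
$dk=d\phi\wedge k$, the length $\rho=|a|$ is a constant.

Let $K$ be a Killing field of $g$. It preserves both the 1-form $e^\phi du$ and
the vector $e^\phi\partial_v$, so
\begin{equation}\label{K0}
K=U(u)\,\partial_u+\xi^i(u,x)\,\partial_i+\big(\tau(u,x)-U'v\big)\partial_v,
\qquad U'+U\phi_u+\xi(\phi)=0 ,
\end{equation}
where a subscript $u$ denotes $\partial_u$. We need four parts of $\Lie_Kg=0$.
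They are the $ij$ component, the terms of order $v^1$ and $v^0$ in the $ui$
component, and the term of order $v^1$ in the $uu$ component:
\begin{align}
\Lie_\xi\gamma+U\gamma_u&=0,\label{K1}\\
\Lie_\xi h+Uh_u&=0,\label{K2}\\
d_N\tau+\tau h+\gamma(\xi_u,\cdot)+\Lie_\xi w+(Uw)_u&=0,\label{K3}\\
-U''+h(\xi_u)+\Gamma\tau+\xi(b)+(Ub)_u&=0.\label{K4}
\end{align}

Fix a wave front $N$, and label it $u=0$. The Killing fields with $U(0)=0$ span
the tangent spaces of the hypersurface $u=0$. By (\ref{K0})--(\ref{K2}), their
parts $\xi(0,\cdot)$ form a Lie algebra $\mathfrak g$ of Killing fields of $N$
which spans every tangent space and preserves $h$ and $a$. We call a tensor on
$N$ invariant if $\mathfrak g$ preserves it. Invariant functions are constant.

\begin{lemma}\label{front}
Let $\lambda\ge0$. Every invariant closed 1-form on $N$ is parallel and
orthogonal to $h$, and it vanishes if $\lambda>0$. Moreover, $h$ is a Killing
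field of $\gamma$.
\end{lemma}

On a compact manifold the last assertion is known when $\dv h=0$ \cite{BGKW}. We
cannot integrate over $N$, and use the modular character of $\mathfrak g$
instead.

\begin{proof}
Let $\beta$ be invariant and closed. Then $|\beta|^2$, $\dv\beta$ and
$\langle h,\beta\rangle$ are constant. Hence
$\nabla_\beta\beta=\frac12d_N|\beta|^2=0$ and
$\langle\nabla_\beta h,\beta\rangle=0$. Bochner's formula and (\ref{nh}) give
\[
0=|\nabla\beta|^2+\Ric(\beta,\beta)
=|\nabla\beta|^2+\lambda|\beta|^2+\tfrac12\langle h,\beta\rangle^2 ,
\]
which proves the first assertion.

Next we show that every invariant vector field is divergence-free. Let
$\mathfrak g_m$ consist of the elements of $\mathfrak g$ that vanish at a point
$m$. For $Z\in\mathfrak g_m$, the map $\ad Z$ is skew with respect to the inner
product $|Y(m)|^2+|\nabla Y(m)|^2$ on $\mathfrak g$, and it is nonzero if
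$Z\neq0$. So $\tr\ad Z=0$, and the Killing form of $\mathfrak g$ is negative
definite on $\mathfrak g_m$. The first fact allows us to define a 1-form $\chi$
on $N$ by $\chi(Y)=\tr\ad Y$ for $Y\in\mathfrak g$. Each $\chi(Y)$ is constant
and $\tr\ad[Y,Y']=0$, so $\chi$ is closed and invariant. It is therefore
parallel.

Given an invariant vector field $X$, choose $Y\in\mathfrak g$ with $Y(m)=X(m)$.
For all $Z\in\mathfrak g$ we have $[X,Z]=0$, and hence $[Y,Z]=\nabla_Z(X-Y)$ at
$m$. It follows that $\ad Y$ preserves $\mathfrak g_m$ and that its trace on
$\mathfrak g/\mathfrak g_m=T_mN$ is $\dv X$. Its trace on $\mathfrak g_m$ is
zero, since it is skew for the Killing form. Thus $\dv X=\chi(X)$. Taking $X=\chi$
gives $|\chi|^2=\dv\chi=0$, so all invariant vector fields are divergence-free.

This applies to $h$ and to $\Ric(h,\cdot)$. The scalar curvature of $N$ is
constant, so $\dv\Ric=0$. Using (\ref{nh}) and the constancy of $|h|$,
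\[
0=\dv\big(\Ric(h,\cdot)\big)=\Ric^{ij}\nabla_ih_j
=-\nabla^{(i}h^{j)}\,\nabla_{(i}h_{j)} .
\]
Hence $h$ is a Killing field.
\end{proof}

Equations (\ref{nh}) and (\ref{Gam}) now become
\begin{equation}\label{red}
\Ric(\gamma)=\lambda\gamma+\tfrac12h\otimes h,\qquad
\Gamma=\lambda+\tfrac12|h|^2 .
\end{equation}
For $\lambda=0$ these still allow curved fronts, such as a suitably squashed
3-sphere times a Euclidean space. Homogeneity along the rays excludes them.

\begin{lemma}\label{hzero}
If $\lambda=0$, then $h=0$.
\end{lemma}

\begin{proof}
Suppose that $h\ne0$ on $N$, so that $\Gamma=\frac12|h|^2$ is a positive constant
there. Choose a Killing field $K$ that equals $\partial_v$ at a point of $u=0$,
and let $m$ be the corresponding point of $N$. At $u=0$ we have $U=0$, $\xi(m)=0$
and $\tau(m)=1$. Also $U'(0)=0$, by (\ref{K0}) at $m$. Put $\eta=\xi_u|_{u=0}$.
Differentiate (\ref{K1}) and the last equation of (\ref{K0}) in $u$, and set
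$u=0$. Together with (\ref{K3}) and (\ref{K4}), this gives on $N$
\begin{equation}\label{four}
\begin{aligned}
\Lie_\eta\gamma+\Lie_\xi\gamma_u&=0,&\qquad
U''(0)+\langle a,\eta\rangle+\xi(\phi_u)&=0,\\
d_N\tau+\tau h+\eta+\Lie_\xi w&=0,&\qquad
-U''(0)+\langle h,\eta\rangle+\Gamma\tau+\xi(b)&=0 .
\end{aligned}
\end{equation}

By Lemma \ref{front}, $a$ is parallel and $h$ is a Killing field of constant
length orthogonal to $a$. Hence $[h,a]=0$, and $\nabla_XY=0$ for all
$X,Y\in\{h,a\}$. Let $\Pi$ be the connected curve or surface swept out from $m$
by the flows of $h$ and $a$. Both fields commute with $\xi$, so $\xi$ vanishes on
$\Pi$. For the same reason, for $X,Y\in\{h,a\}$,
\[
(\Lie_\xi w)(X)=\xi\big(w(X)\big),\qquad
(\Lie_\xi\gamma_u)(X,Y)=\xi\big(\gamma_u(X,Y)\big),
\]
and these vanish on $\Pi$. All the terms in $\xi$ thus drop out of (\ref{four})
once it is contracted with $h$ and $a$ and restricted to $\Pi$.

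Put $A=\langle h,\eta\rangle$ and $B=\langle a,\eta\rangle$. The top right
equation shows that $B=-U''(0)$ is constant on $\Pi$. The top left equation gives
$h(A)=0$ and $a(A)+h(B)=0$, so $A$ is constant on $\Pi$. The bottom right
equation then shows that $\tau$ is constant on $\Pi$, and so $\tau=1$ there.
Contracting the bottom left equation with $a$ and with $h$ gives $B=0$ and
$A=-|h|^2$. Therefore $U''(0)=0$, and the bottom right equation becomes
$\Gamma=|h|^2$. This contradicts $\Gamma=\frac12|h|^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{alg}, the Einstein equations hold exactly when $F=du\wedge\alpha$
with $\alpha=\alpha_i\,dx^i$ and $|\alpha|=e^\phi$. The only independent
contravariant components of $F$ are $F^{vi}=\gamma^{ij}\alpha_j$, and
$\det g=-\det\gamma$. Including the Maxwell equations, $F$ is therefore a source
if and only if
\begin{equation}\label{max}
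\partial_v\alpha=0,\qquad d_N\alpha=0,\qquad \dv\alpha=0,\qquad |\alpha|=e^\phi .
\end{equation}
This reduction of the Maxwell equations is standard \cite{OP,KP}.

Let $\lambda>0$. Then $a=0$ by Lemma \ref{front}, so a solution $\alpha$ would be
closed, co-closed and of constant nonzero length on $N$. Bochner's formula would
give $|\nabla\alpha|^2+\Ric(\alpha,\alpha)=0$, contrary to (\ref{red}). So there
is no source.

Let $\lambda=0$. By Lemma \ref{hzero} and (\ref{red}), every front is Ricci-flat.
A locally homogeneous Ricci-flat Riemannian manifold is flat \cite{AK,Spiro}, and
$a$ is parallel by Lemma \ref{front}. At a fixed value of $x^i$ choose a
$\gamma(u)$-orthonormal frame, smooth in $u$, whose first vector points along $a$
if $\rho\ne0$. Its normal coordinates $(x,y,\dots)$ are Cartesian on each front
and smooth in $u$, and $\phi=\rho x+\phi_0(u)$. The coordinate $y$ exists because
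$n\ge4$. With $\zeta=x+iy$, the 1-form
\[
\alpha={\rm Re}\big(e^{\rho\zeta+\phi_0(u)+if(u)}\,d_N\zeta\big)
\]
satisfies (\ref{max}), and it gives (\ref{F}).

It remains to show that (\ref{max}) has no other solutions on a flat front. If
$\rho=0$, Bochner's formula shows that $\alpha$ is parallel, as required. If
$\rho>0$, then after constant rescalings $\alpha=d_N\psi$, where $\psi$ is
harmonic and $|\nabla\psi|=e^x$. Let $P$ be the Hessian of $\psi$. Differentiate
$|\nabla\psi|^2=e^{2x}$ once and then twice. With a dot denoting the derivative
along $\nabla\psi$, we get
\begin{equation}\label{ric}
P\,\nabla\psi=e^{2x}\partial_x,\qquad
\dot P+P^2=2e^{2x}\partial_x\otimes dx,\qquad \tr P^2=2e^{2x},
\end{equation}
where the third equation is the trace of the second.

Let $\pi$ be the part of $\nabla\psi$ orthogonal to $\partial_x$. It cannot vanish
on an open set, since a harmonic function of $x$ alone is linear. Consider an
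integral curve of $\nabla\psi$ on which $\pi\ne0$. By (\ref{ric}), $\pi$ is
constant along it and $\ddot x=e^{2x}$. Up to a shift of the parameter $t$, it is
therefore an arc of the curve with $e^x=|\pi|\sec(|\pi|t)$, defined on the
interval $I$ where $\cos(|\pi|t)$ first stays positive about $t=0$.

On this arc write $P=\dot JJ^{-1}$. Then
$\ddot J=2e^{2x}(\partial_x\otimes dx)J$, so $J$ extends analytically to $I$.
Since $\tr P=0$, $\det J$ is a nonzero constant on the arc, and hence on $I$. So
$P$ extends analytically to $I$ as a symmetric matrix satisfying (\ref{ric}),
with $\nabla\psi$ read as the velocity of the curve. At $t=0$ this velocity is
$\pi$, of length $e^x$, so $P(\pi/|\pi|)=e^x\partial_x$. The two off-diagonal
entries so obtained already account for $\tr P^2=2e^{2x}$. Thus $P(0)$ is
supported on the plane spanned by $\partial_x$ and $\pi$. By uniqueness for the
second equation in (\ref{ric}), the same holds for all $t$.

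It follows that every derivative of $\pi$ is parallel to $\pi$, so the direction
of $\pi$ is locally constant. Taking it as the $y$ axis and using the analyticity
of $\psi$, we find $\psi=\psi(x,y)$. Then $\psi_x-i\psi_y$ is a holomorphic
function of modulus $e^x$, and so equals $e^{\zeta+if}$ with $f$ a real constant.
This is (\ref{F}).
\end{proof}

If $\rho\ne0$, the scalar $e^{-\phi}\langle\alpha,a\rangle=\rho\cos(\rho y+f)$ is
constructed from $g$ and $F$ and is not constant. In that case every source is
non-inheriting: none is invariant under a transitive algebra of Killing fields.

\begin{proof}[Proof of Theorem \ref{t2}]
We have $Q_{11}>0$, $\det Q=-1$ and
\[
Q^{-1}=\begin{pmatrix}0&-1&1\\-1&11&-8\\1&-8&6\end{pmatrix},
\]
so $g$ is Lorentzian and $\theta^0$ is null. Put $\theta^3=e^rdx$ and
$\theta^4=e^rdy$. The coframe $(dr,\theta^0,\dots,\theta^4)$ is preserved by the
vector fields
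\[
\partial_y,\quad\partial_z,\quad\partial_p,\quad\partial_q,\quad
\partial_x-y\,\partial_z,\quad
\partial_r-x\partial_x-y\partial_y-2z\partial_z+p\partial_p+2q\partial_q ,
\]
which generate a transitive group of isometries. The reflections of $(x,y)$ and
of $(y,z,p,q)$ are also isometries. They show that the Ricci tensor has no mixed
components among the four blocks $dr$, $\theta^3$, $\theta^4$ and
$(\theta^0,\theta^1,\theta^2)$.

Write $g=dr^2+g_r$. In the frame dual to $(\theta^0,\dots,\theta^4)$ the shape
operator of the slices is the constant matrix $S=\frac12(D+D^*)$. Here
$D={\rm diag}(2,-1,-2,1,1)$, the star is the metric adjoint, and $\tr D=1$. The
Gauss and Riccati equations give $\Ric(\partial_r,\partial_r)=-\tr S^2$ and, on
vectors tangent to a slice,
\begin{equation}\label{gauss}
\Ric=\Ric(g_r)+\tfrac12[D,D^*]-(\tr D)\,S .
\end{equation}
A slice is a Kaluza-Klein metric over the flat $(x,y)$ plane, with constant fibre
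metric $Q$ and field strength $Z\otimes\theta^3\wedge\theta^4$. The vector $Z$ is
dual to $\theta^0$ in the frame, so $|Z|^2=-2$ and $Z_A=(-2,2,3)$. Hence
$\Ric(g_r)$ is $-\frac12|Z|^2=1$ in the directions $\theta^3,\theta^4$, and it is
$\frac12Z_AZ_B$ on the fibre. The $\theta^3$ and $\theta^4$ components of
(\ref{gauss}) are therefore $1+0-1=0$.

With $T={\rm diag}(2,-1,-2)$, twice the covariant fibre block of (\ref{gauss}) is
\begin{align*}
&(Z_AZ_B)+QTQ^{-1}TQ-TQT-(QT+TQ)\\
&\qquad=\begin{pmatrix}4&-4&-6\\-4&4&6\\-6&6&9\end{pmatrix}
+\begin{pmatrix}100&2&-6\\2&-5&-7\\-6&-7&-9\end{pmatrix}\\
&\qquad\quad-\begin{pmatrix}-8&-4&-12\\-4&1&2\\-12&2&4\end{pmatrix}
-\begin{pmatrix}-8&2&0\\2&-2&-3\\0&-3&-4\end{pmatrix}
=\begin{pmatrix}120&0&0\\0&0&0\\0&0&0\end{pmatrix}.
\end{align*}
Finally,
$\tr S^2=\frac12\tr T^2+\frac12\tr(Q^{-1}TQT)+2=\frac92-\frac{13}2+2=0$. Thus
$\Ric=k\otimes k$ with $k=\sqrt{60}\,\theta^0$, and the same holds on the product
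with ${\bf R}^{n-6}$.

Suppose that $F$ is a source on an open subset of this product. By Lemma
\ref{alg}, $F=k\wedge s$ with $|s|=1$. Differentiating $k\wedge F=0$ and using
$dF=0$ gives $dk\wedge k\wedge s=0$, a known restriction on the twist
\cite{DPPR}. Since $k\wedge dk=60\,\theta^0\wedge\theta^3\wedge\theta^4$, the
1-form $s$ lies in the span of $\theta^0,\theta^3,\theta^4$. Hence
\[
F=(dz+x\,dy)\wedge(F_1\,dx+F_2\,dy),\qquad F_1^2+F_2^2=60\,e^{6r}.
\]
But contracting $dF=0$ with $\partial_r$ gives $\partial_rF_1=\partial_rF_2=0$,
which is a contradiction.
\end{proof}

The remaining hypotheses of Theorem \ref{t1} are also needed. For $n=3$, the
homogeneous metric $dx^2+2\,du\,dv-2e^{2x}du^2$ has no source, since (\ref{max})
would make $\alpha$ independent of $x$. For $\Lambda<0$ both outcomes already
occur among the homogeneous Siklos waves \cite{Siklos}
\[
x^{-2}\big(dx^2+dy^2+2\,du\,dv\pm x^j du^2\big),\qquad j\ne0,3,
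\]
with the sign chosen to make the energy density positive. For these,
(\ref{max}) asks for a holomorphic function whose squared modulus is
proportional to $x^{j-4}$, and one exists only for $j=4$. We also note that in
four dimensions a null Maxwell field has shear-free rays \cite{SKMHH}. By Lemma
\ref{kundt} and Theorem \ref{t1}, no four-dimensional homogeneous pure radiation
solution with $\Lambda>0$, twisting or not, has an electromagnetic source.

Thus, for $\Lambda=0$, twist-free homogeneous pure radiation is electromagnetic
in every dimension $n\ge4$. Without the assumption on the twist the statement is
true for $n=4$ \cite{T1} and false for $n=3$ and for all $n\ge6$. The one
dimension left undecided is $n=5$, where a counterexample would have to be both
twisting and shearing.

\begin{thebibliography}{99}

\bibitem{T1} C. G. Torre, Class. Quantum Grav. {\bf 29}, 077001 (2012);
arXiv:1202.5971.

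\bibitem{SKMHH} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and
E. Herlt, {\it Exact Solutions of Einstein's Field Equations}, 2nd ed.
(Cambridge University Press, 2003).

\bibitem{Wils} P. Wils, Class. Quantum Grav. {\bf 6}, 1243 (1989).

\bibitem{Steele} J. D. Steele, Class. Quantum Grav. {\bf 7}, L81 (1990).

\bibitem{T2} C. G. Torre, {\it The spacetime geometry of a null electromagnetic
field}, arXiv:1308.2323.

\bibitem{AT} I. Anderson and C. Torre, {\it Spacetime groups}, arXiv:1911.02380.

\bibitem{GL} W. Globke and T. Leistner, {\it Locally homogeneous pp-waves},
arXiv:1410.3572.

\bibitem{OP} M. Ortaggio and V. Pravda, Class. Quantum Grav. {\bf 33}, 115010
(2016).

\bibitem{KP} M. Kuchynka and A. Pravdov\'a, {\it Weyl type N solutions with null
electromagnetic fields in the Einstein-Maxwell $p$-form theory},
arXiv:1704.04827.

\bibitem{PZ} J. Podolsk\'y and M. \v{Z}ofka, Class. Quantum Grav. {\bf 26},
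105008 (2009).

\bibitem{KL} H. K. Kunduri and J. Lucietti, Living Rev. Relativity {\bf 16}, 8
(2013).

\bibitem{BGKW} E. Bahuaud, S. Gunasekaran, H. K. Kunduri and E. Woolgar,
{\it Rigidity of quasi-Einstein metrics: the incompressible case},
Lett. Math. Phys. {\bf 114} (2024).

\bibitem{AK} D. V. Alekseevskii and B. N. Kimel'fel'd, Funct. Anal. Appl.
{\bf 9}, 97 (1975).

\bibitem{Spiro} A. Spiro, {\it A remark on locally homogeneous Riemannian
spaces}, Results Math. {\bf 24}, 318 (1993).

\bibitem{DPPR} M. Durkee, V. Pravda, A. Pravdov\'a and H. S. Reall,
Class. Quantum Grav. {\bf 27}, 215010 (2010).

\bibitem{Siklos} S. T. C. Siklos, {\it Lobatchevski plane gravitational waves},
in {\it Galaxies, Axisymmetric Systems and Relativity}, ed. M. A. H. MacCallum
(Cambridge University Press, 1985).

\end{thebibliography}

\end{document}
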